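\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\hg}{\hat g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Determination of a smooth surface by the elastic Dirichlet-to-Neumann map]
{Determination of a smooth Riemannian surface and its Lam\'e coefficients
by the local elastic Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

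\begin{abstract}
We study the elastic Dirichlet-to-Neumann map of a smooth compact Riemannian
surface, with displacements and tractions restricted to an arbitrary boundary
arc. We prove that it determines the surface, the metric and both variable
Lam\'e coefficients up to an explicit gauge. For given Lam\'e constants it
determines the surface up to isometry. This settles in dimension two a problem
posed by G.~Liu, who treated real-analytic metrics under topological and
geometric assumptions. We also show that measurements at two frequencies
determine an unknown density as well, whereas with an unknown density one
nonzero frequency does not even determine the metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact connected Riemannian surface with nonempty
boundary, not necessarily orientable. Let $\lambda,\mu$ be functions on
$\Omega$ satisfying the strong ellipticity conditions
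\begin{equation}\label{ell}
 \mu>0,\qquad \lambda+2\mu>0 .
\end{equation}
All surfaces and coefficients in this paper are $C^\infty$ up to the boundary.
A displacement field $u$ has strain $(\Def u)_{jk}=\frac12(u_{j;k}+u_{k;j})$
and stress $\sigma(u)=\lambda(\dv u)I+2\mu(\Def u)^\#$. Equilibrium with
boundary displacement $f$ means that
\begin{equation}\label{lame}
 \mathcal Lu:=\dv\sigma(u)=0\ \text{ in }\Omega,\qquad
 u=f\ \text{ on }\p\Omega .
\end{equation}
We assume that \eqref{lame} is uniquely solvable. This is automatic when
$\lambda+\mu\ge0$ (see Section 2). Let $\Gamma\subset\p\Omega$ be an arc, that
is, a nonempty connected open subset, and let $\nu$ be the outward unit normal.
The \emph{local elastic Dirichlet-to-Neumann map} is
\[
 \Xi f=\sigma(u)\nu\big|_\Gamma,\qquad f\in C_c^\infty(\Gamma;T\Omega),
\]
where $f$ is extended by zero to $\p\Omega$.

The following question is Problem A of Liu \cite{Liu}, where it is asked in
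every dimension, for constant $\lambda,\mu$ and data on the whole boundary.

\medskip
\noindent\textbf{Problem.} Does the elastic Dirichlet-to-Neumann map determine
the metric up to isometry?
\medskip

Theorem 1.1 of \cite{Liu} gives a positive answer for two real-analytic metrics
on the same manifold. It assumes that $\pi_1(\Omega,\p\Omega)=0$, that both
metrics are strongly convex or one is extendable, that $\lambda+\mu>0$, and
that a certain cubic polynomial in $\lambda,\mu$ does not vanish. The geometric
hypotheses are those of Lee and Uhlmann \cite{LeU} for the Laplacian. Later,
Tan and Liu \cite{TL} recovered the boundary Taylor series of variable Lam\'e
coefficients when the metric is known, and Tan \cite{Tan} recovered that of the
metric when the coefficients are known. For the Euclidean metric, data on the
whole boundary determine smooth Lam\'e coefficients. This is due to Imanuvilov
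and Yamamoto \cite{IY} in the plane, and was recently proved in three
dimensions \cite{OAe,DD}.

More is known for scalar equations. On a surface, local data for the Laplacian
determine the conformal class \cite{LaU}. For a Schr\"odinger operator, local
data determine the potential on a known surface \cite{IUY,GT}, and full data
determine the conformal class as well \cite{CLT}; see \cite{AGTU} for systems
on a known surface. In dimension at least three, the smooth anisotropic
Calder\'on problem was recently solved in \cite{OA}, and the method was
simplified and extended in \cite{CFKU}. We know of no earlier result that
recovers a general smooth metric on a surface from static elastic measurements.

We say that two surfaces $\Omega_1,\Omega_2$ \emph{share the arc} $\Gamma$ if
we are given a diffeomorphism between arcs $\Gamma_j\subset\p\Omega_j$, and an
isomorphism $T\Omega_1|_{\Gamma_1}\to T\Omega_2|_{\Gamma_2}$ which extends its
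differential and preserves inward vectors. We write both as the identity. If
$\Omega_1=\Omega_2$, one can use the actual identity. If the arcs are
isometric, one can match their unit tangents and unit normals. Our main results
are as follows.

\begin{theorem}\label{main}
Let $(\Omega_j,g_j,\lambda_j,\mu_j)$, $j=1,2$, be as above and share an arc
$\Gamma$. Then $\Xi_1=\Xi_2$ if and only if there are a diffeomorphism
$\Phi:\Omega_1\to\Omega_2$ with $\Phi=\id$ and $d\Phi=\id$ along $\Gamma$, a
constant $c>0$ and a positive function $h\in C^\infty(\Omega_1)$ such that
\begin{equation}\label{gauge}
 \Phi^*g_2=c^2h\,g_1,\quad \Phi^*\lambda_2=\frac ch\,\lambda_1,\quad
 \Phi^*\mu_2=\frac ch\,\mu_1,\quad h|_\Gamma=1,\quad (\lambda_1+\mu_1)\,dh=0 .
\end{equation}
\end{theorem}

If $\lambda_1+\mu_1\ne0$ on a dense set, as for every material with positive
strain energy, then $h\equiv1$. The constant $c$ is a change of units. It
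equals $1$ as soon as the line elements, or the values of $\mu_j$, agree at one
point of $\Gamma$. In particular, the Problem has a positive answer for all
surfaces.

\begin{corollary}\label{cor}
Let $\mu>0$ and $\lambda\ge-\mu$ be constants. If two smooth compact connected
Riemannian surfaces with these Lam\'e constants have the same elastic
Dirichlet-to-Neumann map on a shared arc, then there is an isometry between
them which fixes the arc. If $g_1,g_2$ are metrics on the same surface $\Omega$
and the maps agree on all of $\p\Omega$, then $g_1=\Phi^*g_2$ for a
diffeomorphism $\Phi$ with $\Phi|_{\p\Omega}=\id$.
\end{corollary}

Thus, for surfaces, analyticity and all the other additional hypotheses of
\cite[Theorem 1.1]{Liu} can be dropped, and any arc suffices. It is remarked in
\cite{Liu} that uniqueness fails on surfaces when $\lambda+\mu=0$, by conformal
invariance. Corollary \ref{cor} shows that this is not so for the traction map.
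Our proof uses complex analysis, and we make no claim in higher dimensions.

Now let $\varrho\in C^\infty(\Omega;\mathbb R)$ be a density and $\omega\ge0$ a
frequency. Define $\Xi^\omega$ as before, with $\mathcal L$ replaced by
$\mathcal L+\omega^2\varrho$, whenever the Dirichlet problem for this operator
is uniquely solvable.

\begin{theorem}\label{freq}
\textup{(a)} Suppose that $\Xi_1^\omega$ and $\Xi_2^\omega$ are defined at two
distinct frequencies. They agree at both frequencies if and only if there are
$\Phi,c,h$ as in Theorem \ref{main} which also satisfy
$\Phi^*\varrho_2=\varrho_1/(ch^2)$.

\textup{(b)} For every $\omega>0$ there are two elastic bodies
$(g_j,\lambda_j,\mu_j,\varrho_j)$ on a closed disc, with $\mu_j=1$ and
$\lambda_j,\varrho_j>0$, which coincide near the boundary and have the same map
$\Xi^\omega$ on the whole boundary, although $g_1$ has constant curvature and
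$g_2$ does not.
\end{theorem}

Theorem \ref{main} is the case $\varrho_1=\varrho_2=0$ of Theorem
\ref{freq}(a), so we prove the latter. We attach a common cap to the two
surfaces and identify points by means of Green's functions, as in
\cite{LaU,LTU}. We then enlarge the identified region across a point where a
ball touches its frontier. This scheme for smooth coefficients, and the idea of
transferring local solutions from one manifold to the other, are taken from
\cite{OA}. The continuation of the metric in \cite{OA,CFKU} concerns scalar
equations in dimension at least three. We replace it by a different argument,
which has three parts.

i) In an isothermal coordinate the Lam\'e system is equivalent to a
$2\times2$ system $\db W=AW+B\overline W$. Such a system has solutions of size
$|e^f|$, and satisfies a maximum principle with weight $e^{-f}$, uniformly in
the holomorphic function $f$.

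ii) On the unknown part of a small circle, a transferred solution is controlled
by the values of the original solution on a compact set $K$ which does not
surround the center. There are polynomials $f$ that are bounded on $K$ but close
to a large multiple of $z$ near the center. With these weights we show that the
identification extends holomorphically, and then that the transfer is
multiplication by a matrix $S$.

iii) The matrix $S$ might mix displacement and stress. The special form of $A$
and $B$ gives a closed differential inequality for $S-I$ and the ratio of the
conformal factors. Unique continuation then gives $S=I$.

Section 2 treats the first order system, Section 3 the boundary, and Section 4
the local continuation. The uniqueness statements are proved in Section 5, and
the counterexample is given in Section 6.

\section{The Lam\'e operator on a Riemannian surface}

\subsection{Representation as a first order system}
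Put
\[
 \hg=\mu g,\qquad k=(\lambda+\mu)/\mu>-1,\qquad \eta=d\log\mu,\qquad
 q=\varrho/\mu^2 .
\]
The trace-free part $\Def^0u$ of $(\Def u)^\#$ is conformally invariant.
Moreover $dA_{\hg}=\mu\,dA_g$ and $\dv_gu=\dv_{\hg}u-\eta(u)$. Hence the
energy $\int(\lambda(\dv_g u)^2+2\mu|\Def u|_g^2-\omega^2\varrho|u|_g^2)\,dA_g$
equals
\begin{equation}\label{energy}
 E(u,u)=\int\Big(2|\Def^0u|^2+k\big(\dv_{\hg}u-\eta(u)\big)^2
 -\omega^2q|u|_{\hg}^2\Big)\,dA_{\hg}.
\end{equation}
We write $E(u,u')$ for the associated symmetric bilinear form. If $u$ is the
solution with boundary value $f$, and $u'$ has boundary value $f'$, both
supported in $\Gamma$, then Green's formula gives
\begin{equation}\label{green}
 E(u,u')=\int_\Gamma g(\Xi^\omega f,f')\,ds_g .
\end{equation}

By a \emph{medium} we mean any quadruple $(\hg,k,\eta,q)$ consisting of a
metric, a function $k>-1$, a real one-form and a real function. Two media
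\emph{agree} on an open set if $\hg$, $k$, $k\eta$ and $q$ coincide there. They
then have the same integrand in \eqref{energy}. An \emph{isomorphism} is a local
diffeomorphism under which two media agree. Let $\langle\cdot,\cdot\rangle$ be
the $L^2$ product of $\hg$, and define $L$ by $E(u,u')=\langle Lu,u'\rangle$ for
$u'$ supported in the interior. This operator is strongly elliptic and formally
self-adjoint. A \emph{solution} is a field with $Lu=0$.

Let $z=x+iy$ be an isothermal coordinate, $\hg=b|dz|^2$, and write
$\p=\p_z$, $\db=\p_{\bar z}$. We identify a real field $u$ with $u^1+iu^2$.
Then $|\Def^0u|^2=2|\db u|^2$. If $k\ge0$ and $\omega=0$, a solution with zero
boundary value has zero energy, so it is holomorphic and therefore vanishes.
The Fredholm alternative gives the unique solvability claimed in the
introduction. In general, set
\begin{gather*}
 n=\frac{\eta(\p_x)+i\eta(\p_y)}{2b},\qquad s=\frac{kb}{2(1+k)},\qquad
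 Q=\frac{\p\db\log b}{b},\\
 v=b\bar u,\qquad R=\re(b^{-1}\db v-nv),\qquad \theta=b^{-1}\p\bar v+kR .
\end{gather*}
The next lemma is related to the reductions used for unique continuation in
planar elasticity \cite{LW,Es}.

\begin{lemma}\label{vekua}
The map $u\mapsto W=(v,\theta)^t$ is a bijection from the solutions of $Lu=0$
onto the solutions of $\cD W:=\db W-AW-B\overline W=0$, where
\begin{equation}\label{AB}
 A=\begin{bmatrix} sn&-s\\ sn^2&-sn\end{bmatrix},\qquad
 B=\begin{bmatrix} s\bar n& b-s\\
 Q-\frac14\omega^2q+s|n|^2&-sn\end{bmatrix}.
\end{equation}
Under a holomorphic isomorphism $z=\Psi(w)$, the vector $W$ becomes
$\operatorname{diag}(\Psi',1)\,W\circ\Psi$.
\end{lemma}

\begin{proof}
We have $\dv_{\hg}u-\eta(u)=2R$, so that
$E(u,u)=\int(4b|\db u|^2+4kbR^2-\omega^2q|v|^2)\,dx\,dy$. The Euler--Lagrange
equation is
\[
 b^{-1}\p(b\,\db u)+\db(kR)+kbnR+\tfrac14\omega^2q\bar v=0 .
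\]
Here $b^{-1}\p(b\,\db u)=\db(b^{-1}\p\bar v)-Q\bar v$. Also
$\re(\theta-nv)=(1+k)R$, whence $kbR=2s\re(\theta-nv)$. Thus the definition of
$\theta$ and the equation $Lu=0$ read
\begin{equation}\label{system}
 \db v=b\bar\theta-2s\re(\theta-nv),\qquad
 \db\theta=(Q-\tfrac14\omega^2q)\bar v-2sn\re(\theta-nv),
\end{equation}
which is $\cD W=0$. Conversely, the first equation in \eqref{system} implies
$(1+k)R=\re(\theta-nv)$, and hence $\theta=b^{-1}\p\bar v+kR$. The second then
gives $Lu=0$ for $u=\bar v/b$. Finally, the form $v\,dz$ and the functions
$b^{-1}\p\bar v$ and $kR$ are invariant under holomorphic isomorphisms.
\end{proof}

\subsection{Estimates with holomorphic weights}
Fix a constant $C_0$ with $\|A\|+\|B\|\le C_0$. We call a disc $D$ of radius $r$
\emph{small} if $C_0r\le1/6$. Part (a) below is the similarity principle of
Carleman, Bers and Vekua \cite{Ve}, in vector form.

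\begin{lemma}\label{sim}
Let $D$ be small.

\textup{(a)} If $F\in C^1(D;\C^l)$ and $|\db F|\le C_0|F|$, there is a
holomorphic $F_0:D\to\C^l$ with $\frac12|F_0|\le|F|\le2|F_0|$.

\textup{(b)} For every entire function $P\not\equiv0$ and every $a\in\C^2$
there is a solution $W=PZ$ of $\cD W=0$ in $D$, where $Z$ is continuous, depends
real-linearly on $a$, and satisfies $|Z-a|\le|a|/2$.

\textup{(c)} For every polynomial $f$ there is a real-linear map
$\cG_f:C_c^\infty(D;\C^2)\to C(D;\C^2)$ with
\[
 \cD\cG_f\varphi=\varphi=\cG_f\cD\varphi,\qquad
 \sup|e^{-f}\cG_f\varphi|\le3r\sup|e^{-f}\varphi| .
\]
\end{lemma}

\begin{proof}
The Cauchy transform
$\mathcal C\varphi(z)=\pi^{-1}\int_D\varphi(\zeta)(z-\zeta)^{-1}dA(\zeta)$ has
norm at most $2r$ on $L^\infty(D)$. It takes values in $W^{1,p}(D)$ for all
$p<\infty$. It is a right inverse of $\db$, and a left inverse on
$C_c^\infty(D)$. Each equation below is solved by a Neumann series with ratio
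at most $1/3$.

For (a), write $\db F=VF$ with a measurable matrix $V$, $\|V\|\le C_0$. Solve
$Y=I+\mathcal C(VY)$. Then $\|Y-I\|\le1/2$, and $F_0=Y^{-1}F$ is holomorphic.
Next let $\mathcal AW=AW+B\overline W$, and note that
$|P^{-1}\mathcal A(PZ)|\le C_0|Z|$ almost everywhere. For (b), solve
$Z=a+\mathcal C(P^{-1}\mathcal A(PZ))$. The weak solution $PZ$ is smooth by
ellipticity. For (c), take
$\cG_f=(I-\mathcal C_f\mathcal A)^{-1}\mathcal C_f$ with
$\mathcal C_f=e^f\mathcal Ce^{-f}$.
\end{proof}

\begin{lemma}\label{conseq}
Let $F$ be a $C^1$ vector function with $|\db F|\le C_0|F|$.

\textup{(a)} If $F$, or a solution of $Lu=0$, vanishes on a nonempty open subset
of a connected domain, then it vanishes identically.

\textup{(b)} Suppose that $\overline D$ lies in a small disc on which $F$ is
defined, and that $\log|F|\le\psi$ on $\p D$ with $\psi$ bounded and
measurable. Then $\log|F|\le\log4+H$ in $D$, where $H$ is the Poisson integral
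of $\psi$.

\textup{(c)} Let $D$ be a small disc centered at $0$, let $I\subset D$ be a
segment with endpoint $0$, and let $N>0$. There is a disc $D_*$ about $0$ such
that for all $t\ge1$ and all $F$, the bounds $|F|\le t^N$ on $D$ and
$|F|\le t^{-1}$ on $I$ imply $|F|\le4t^{-1/2}$ on $D_*$.

\textup{(d)} Let $U$ be connected and open, $O\subset U$ open and nonempty, and
$K\subset U$ compact. There are $C$ and $0<\vartheta<1$ with
$\|u\|_{L^2(K)}\le C\|u\|_{L^2(O)}^\vartheta\|u\|_{L^2(U)}^{1-\vartheta}$ for
all solutions in $U$.
\end{lemma}

\begin{proof}
Use Lemma \ref{vekua} and Lemma \ref{sim}(a). Part (a) follows from the identity
theorem for $F_0$, and (b) from the subharmonicity of $\log|F_0|$. For (c),
apply the two-constants theorem to $F_0$ in $D\setminus I$, where the harmonic
measure of $\p D$ tends to zero at the origin. Part (d) follows from Hadamard's
three-circles theorem along a chain of small discs, together with interior
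elliptic estimates.
\end{proof}

\section{Boundary determination and a common extension}

In Sections 3--5 we assume that $\Xi_1^\omega=\Xi_2^\omega$ at two frequencies.
For a pair of quantities $X_1,X_2$ we write $\delta X=X_2-X_1$. We shall twice
use the identity
\begin{equation}\label{product}
 \delta(aXY)=\delta(aX)\,Y_2+X_1\,\delta(aY)-X_1Y_2\,\delta a .
\end{equation}

Let $x$ be a coordinate on a subarc of $\Gamma$. On each surface, solve the
Cauchy--Riemann equation with boundary value $x$ as a formal power series in the
distance to the boundary, and apply Borel's lemma. With the appropriate local
orientation, this gives coordinates $z=x+iy$, $y\ge0$, in which
$\hg_j=b_j|dz|^2+O(y^\infty)$.

\begin{proposition}\label{jets}
There is a constant $c>0$ with the following property. Replace
$(g_2,\lambda_2,\mu_2,\varrho_2)$ by
$(c^{-2}g_2,\lambda_2/c,\mu_2/c,c\varrho_2)$, which does not change
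$\Xi_2^\omega$. Then $g_1=g_2$ on $T\Omega_1|_\Gamma$ and $\mu_1=\mu_2$ on
$\Gamma$. Moreover, in the above coordinates, $\hg$, $k$, $k\eta$ and $q$ have
the same Taylor series at $y=0$ for both media.
\end{proposition}

\begin{proof}
\emph{Step 1. Oscillating solutions.} Consider one medium. Allow complex fields,
and put $u^\pm=u^1\pm iu^2$, $a=kb$ and $\zeta=d\log b-\eta$. Up to coefficients
which are $O(y^\infty)$, the density of $E(u,\bar u)$ with respect to $dx\,dy$
is
\begin{equation}\label{dens}
 2b\big(|\db u^+|^2+|\p u^-|^2\big)+a\,|\p u^++\db u^-+\zeta(u)|^2
 -\omega^2b^2q\,|u|^2 .
\end{equation}
For $\alpha,\beta\in\C$ define
\[
 U^+(t)=-i(1+\tfrac k2)\alpha e^{-t},\qquad
 U^-(t)=-i(\beta-\tfrac k2\alpha-k\alpha t)e^{-t}.
\]
If $k$ is constant, the field $u=e^{i\tau x}U(\tau y)$ satisfies
\begin{equation}\label{model}
 \db u^+=0,\qquad \p u^-=\tau(\beta-k\alpha\tau y)e^{i\tau z},\qquad
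 \p u^++\db u^-=\tau\alpha e^{i\tau z}.
\end{equation}
It therefore solves the frozen principal equations
\[
 2\p\db u^++k\db(\p u^++\db u^-)=0,\qquad 2\p\db u^-+k\p(\p u^++\db u^-)=0 .
\]
Note that $(\alpha,\beta)\mapsto U(0)$ is bijective.

Now take $k=k(x,0)$, and let $\alpha,\beta$ be smooth compactly supported
functions of $x$. For every $J$, as $\tau\to+\infty$, the solution of $Lu=0$
with boundary value $e^{i\tau x}U(x,0)$ differs by $O(\tau^{2-J})$ in $H^2$ from
\begin{equation}\label{layer}
 \tilde u=\chi(y)\,e^{i\tau x}\sum_{l<J}\tau^{-l}U_l(x,\tau y),\qquad U_0=U .
\end{equation}
Here $\chi$ is a cutoff equal to $1$ near $0$, each $e^tU_l$ is a polynomial in
$t$ with coefficients in $C_c^\infty$, and $U_l(x,0)=0$ for $l\ge1$. To see
this, expand the coefficients of $L$ in powers of $y=t/\tau$. Each $U_l$ has to
solve the frozen system in $t$, with a right side of the same form. The
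determinant of this system is a nonzero multiple of $(\p_t^2-1)^2$, so there is
a solution of the required form. Its value at $t=0$ is removed by subtracting a
model solution. The remainder is bounded by the $H^2$ estimate for the Dirichlet
problem.

\emph{Step 2. The principal symbol.} By \eqref{dens} and \eqref{model}, this
solution has energy
\[
 E(u,\bar u)=\tau\int b\Big(|U^-(x,0)|^2+\frac k{k+2}|U^+(x,0)|^2\Big)dx+O(1).
\]
As for any strongly elliptic system, $\Xi^\omega$ is a classical
pseudodifferential operator of order one. By \eqref{green}, its principal symbol
at $\xi$ has the eigenvalues
\[
 2\mu|\xi|_g\ >\ \frac k{k+2}\,2\mu|\xi|_g ,
\]
in agreement with \cite{Liu}. Its eigenspaces are the two isotropic lines
$\{u^\pm=0\}$ of $g$. Equality of the symbols thus gives $g_2=c^2g_1$,
$\mu_2=c\mu_1$ and $k_2=k_1$ along $\Gamma$, with a positive function $c$. By
\eqref{green}, the common operator $\Xi^\omega$ is symmetric for two inner
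products whose densities have ratio $c^3$. So it commutes with multiplication by
$c^3$. The principal symbol of this commutator shows that $dc=0$ on $\Gamma$.

After the stated rescaling, the right side of \eqref{green} is the same for both
media. The two coordinate frames $(\p_x,\p_y)$ also agree along $\Gamma$, since
$\p_y$ is the inward normal with the same length as $\p_x$.

\emph{Step 3. Induction.} We show for all $m\ge1$ that
\begin{equation}\label{ind}
 \delta b=O(y^m),\quad \delta a=O(y^m),\quad \delta(a\zeta)=O(y^{m-1}),\quad
 \delta(b^2q)=O(y^{\max(m-2,0)}).
\end{equation}
The case $m=1$ is Step 2. Assume \eqref{ind}, and let $b_*,a_*,\zeta_*,q_*$ be
the coefficients of the displayed powers of $y$. Form the fields
$\tilde u_1,\tilde u_2$ in \eqref{layer} with the same $\alpha,\beta$. They have
the same boundary value and the same leading term. By \eqref{green} and
symmetry,
\[
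 (E_2-E_1)(\tilde u_1,\overline{\tilde u_2})=O(\tau^{3-J}).
\]
Take $J>m+2$, multiply by $\tau^{m-1}$ and let $\tau\to\infty$. By
\eqref{product} we have $\delta(a\,\zeta\otimes\zeta)=O(y^{m-1})$, so this term
does not contribute to the limit. Since $\alpha(x)$ and $\beta(x)$ are
arbitrary, we obtain for every $x$ and all $\alpha,\beta\in\C$
\[
 \int_0^\infty\Big(2b_*t^m|\beta-k\alpha t|^2+a_*t^m|\alpha|^2
 +2t^{m-1}\re\big(\bar\alpha\,\zeta_*(e^tU)\big)
 -\omega^2q_*t^{m-2}|e^tU|^2\Big)e^{-2t}dt=0,
\]
where the last term is absent if $m=1$. For $m\ge2$, comparing the two
frequencies gives $q_*=0$. Taking $\alpha=0$ gives $b_*=0$. The remaining
dependence on $\beta$ is a positive multiple of
$\re\big(-i(\zeta_*(\p_x)+i\zeta_*(\p_y))\bar\alpha\beta\big)$, so the real
covector $\zeta_*$ vanishes. Finally $a_*=0$. This proves \eqref{ind} for
$m+1$. The proposition follows, because $k=a/b$ and
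$k\eta=k\,d\log b-a\zeta/b$.
\end{proof}

From now on the rescaling of Proposition \ref{jets} is in force.

\begin{proposition}\label{cap}
The media extend to compact connected surfaces $M_j\supset\Omega_j$, obtained by
attaching the same cap along a subarc $\Gamma_0\Subset\Gamma$, and they agree on
the interior $\Omega_0$ of the cap. At both frequencies the operator
$L_j:H^2\cap H^1_0(M_j)\to L^2(M_j)$ has an inverse $G_j$, and
\[
 G_1\varphi=G_2\varphi\ \text{ on }\Omega_0\qquad
 \text{for all }\varphi\in C_c^\infty(\Omega_0).
\]
\end{proposition}

\begin{proof}
After shrinking the coordinate interval, the Taylor series of $k_1$ is either
zero at all of its points or nonzero at all of them. Extend $\hg_j,k_j,q_j$ to
$y<0$ by the same functions for $j=1,2$, as Proposition \ref{jets} allows. In
the first case we choose $k_j=0$ for $y<0$ and extend $\eta_j$ arbitrarily. In
the second case $\eta_1$ and $\eta_2$ have the same Taylor series, and we give
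them a common extension. Attach the set $\{-\varepsilon\chi(x)\le y<0\}$, where
$0\le\chi\in C_c^\infty$ and $\Gamma_0=\{\chi>0\}$ is an interval. As
$\varepsilon\to0$, $M_j$ is the image of $\Omega_j$ under diffeomorphisms that
tend smoothly to the identity. Hence $L_j$ is invertible for small
$\varepsilon$.

Let $u_1=G_1\varphi$. Its restriction to $\p\Omega_1$ belongs to
$C_c^\infty(\Gamma)$. Define $u_2\in H_0^1(M_2)$ to be $u_1$ on the cap, and the
solution with the same boundary value on $\Omega_2$. Given a smooth field $u_2'$
vanishing on $\p M_2$, choose $u_1'\in H^1_0(M_1)$ equal to it on the cap and
smooth on $\Omega_1$. By \eqref{green}, the energy forms over $M_2$ and $M_1$
satisfy $E_2(u_2,u_2')=E_1(u_1,u_1')=\langle\varphi,u_2'\rangle$. Thus
$u_2=G_2\varphi$.
\end{proof}

\section{Continuation of an isomorphism across a curve}

Let $p_1$ be an interior point of $M_1$, and $z$ an isothermal coordinate
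centered at $p_1$. Let $U_1$ be an open coordinate disc with $p_1\in\p U_1$. Let
$\Phi$ be a diffeomorphism of a neighborhood of $\overline U_1$ into the
interior of $M_2$, and put $U_2=\Phi(U_1)$, $p_2=\Phi(p_1)$.

\begin{proposition}\label{local}
Suppose that $\Phi:U_1\to U_2$ is an isomorphism, and that at both frequencies
\begin{equation}\label{GG}
 \Phi_*G_1\varphi=G_2\Phi_*\varphi\ \text{ on }U_2\qquad
 \text{for all $\varphi\in L^2$ with compact support in }U_1 .
\end{equation}
Then there is an isomorphism, defined on a disc $D$ about $p_1$, which equals
$\Phi$ on $D\cap U_1$.
\end{proposition}

We need five lemmas, in which the frequency is fixed. Let $w$ be any isothermal
coordinate centered at $p_2$ for which $\Psi=\Phi^{-1}$ is holomorphic on $U_2$
near $0$. Write $D_r=\{|z|<r\}$ and $D'_r=\{|w|<r\}$. Fix a disc
$O\Subset U_1$. All radii are taken so small that Lemma \ref{sim} applies, that
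the closed discs miss $\overline O$ and $\Phi(\overline O)$ respectively, and
that $U_2\cap D'_r$ is connected.

\subsection{Transfer of local solutions}
The first lemma rests on quantitative Runge approximation, proved by duality as
in \cite{RS}.

\begin{lemma}\label{transfer}
For every small $r$ there are $r',C>0$ with the following property. For each
solution $u\in L^2(D_r)$ of $L_1u=0$ there is a unique solution $Tu$ of
$L_2Tu=0$ in $D'_{r'}$ with $Tu=\Phi_*u$ on $U_2\cap D'_{r'}$, and
$\|Tu\|_{C^1(D'_{r'})}\le C\|u\|_{L^2(D_r)}$. The same holds with the two
surfaces interchanged.
\end{lemma}

\begin{proof}
Let $\|u\|_{L^2(D_r)}=1$, and let $\chi\in C_c^\infty(D_r)$ equal $1$ near
$\overline D_{r/2}$. For $\psi\in L^2(D_{r/2})$ we have
$\langle u,\psi\rangle=\langle L_1(\chi u),G_1\psi\rangle$. The field
$L_1(\chi u)$ is bounded by a constant, and is supported in a fixed compact
subset of the connected set $M_1^\circ\setminus\overline D_{r/2}$. On that set
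$G_1\psi$ is a solution. Lemma \ref{conseq}(d) and Young's inequality give $N$
such that
\[
 |\langle u,\psi\rangle|\le
 C\big(2^{-l}\|\psi\|_{L^2}+2^{Nl}\|G_1\psi\|_{L^2(O)}\big),
 \qquad l=0,1,2,\dots
\]
Apply the Hahn--Banach theorem to the space of pairs $(\psi,G_1\psi|_O)$. Since
$G_1$ is symmetric, we get $\varphi_l\in L^2(O)$ with
\[
 \|\varphi_l\|_{L^2}\le C2^{Nl},\qquad
 \|G_1\varphi_l-u\|_{L^2(D_{r/2})}\le C2^{-l}.
\]
Put $u_l=G_2\Phi_*\varphi_l$. These are solutions of size $O(2^{Nl})$ in $C^1$
on a fixed disc about $p_2$. By \eqref{GG} and interior estimates,
$u_l-\Phi_*u=O(2^{-l})$ in $C^1$ on $\Phi(U_1\cap D_{r/3})$. This set contains
an open segment with endpoint $p_2$. By Lemmas \ref{vekua} and \ref{conseq}(c),
$u_{l+1}-u_l=O(2^{-l/2})$ on a fixed smaller disc about $p_2$. Let
$Tu=\lim u_l$, and shrink the disc to obtain the $C^1$ bound. Uniqueness follows
from Lemma \ref{conseq}(a). The argument in the other direction is identical,
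with sources in $\Phi(O)$.
\end{proof}

By uniqueness, $T$ is linear, the operators obtained from different radii are
compatible, and $TG_1\varphi=G_2\Phi_*\varphi$ for $\varphi\in L^2(O)$. If $W$
corresponds to $u$ under Lemma \ref{vekua}, we write $TW$ for the vector
corresponding to $Tu$. Let $I_r$ be the closed radius of $D_r$ which points
towards the center of $U_1$. Thus $I_r\setminus\{0\}\subset U_1$.

\begin{lemma}\label{far}
Let $r$ be small, let $\rho>0$ be sufficiently small depending on $r$, and put
$\Sigma=\p D'_\rho\setminus U_2$. There are a compact set
$K\subset D_r\setminus I_r$ and a constant $C$ such that
\[
 \sup_\Sigma|TW|\le C\sup_K|W|\qquad
 \text{whenever $\cD_1W=0$ in }D_r .
\]
\end{lemma}

\begin{proof}
Take $\rho$ less than the radius that Lemma \ref{transfer} assigns to $r/2$. Fix
$w\in\Sigma$, and let $\ell(u)$ be one of the four real components of $TW(w)$.
All bounds below are uniform in $w$. By Lemma \ref{transfer} there is
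$F\in L^2(D_{r/2})$ with $\|F\|_{L^2}\le C$ and $\ell(u)=\langle F,u\rangle$ for
all solutions in $D_r$. We shall move the support of $F$ away from $I_r$.

The number $\ell(u)$ is obtained by applying to $Tu$ a distribution of order at
most one supported at $w$. Let $e$ be the image of that distribution under
$G_2$. It is a solution in $M_2^\circ\setminus\{w\}$, and it is uniformly
bounded on compact sets disjoint from $\Sigma$. For $\varphi\in C_c^\infty(O)$,
\[
 \langle G_1F,\varphi\rangle=\ell(G_1\varphi)=\langle e,\Phi_*\varphi\rangle .
\]
So $G_1F=\Phi^*e$ on $O$. By unique continuation this holds on the connected set
$U_1\setminus\overline D_{r/2}$.

Apply Lemma \ref{transfer} in the reverse direction to $e|_{D'_{\rho/2}}$. It
extends $\Phi^*e$ to a solution $\tilde e$ on $U_1\cup D_{r_0}$, for some fixed
$r_0<r/2$, with uniform bounds on compact subsets. Choose
$\chi\in C_c^\infty(U_1\cup D_{r_0})$ equal to $1$ on an open set
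$V\supset I_r$. The field $\chi(\tilde e-G_1F)$ is bounded in $H^2$ and
supported in $\overline D_{r/2}$. Hence
\[
 \tilde F=F+L_1\big(\chi(\tilde e-G_1F)\big)
\]
is bounded in $L^2$ and still represents $\ell$ on solutions in $D_r$. It
vanishes on $V$. Take $K=\overline D_{r/2}\setminus V$.
\end{proof}

\subsection{Continuation of the conformal structure}

\begin{lemma}\label{poly}
Let $K\subset D_r\setminus I_r$ be compact. For all sufficiently small
$\varepsilon>0$ there are $C>0$, an integer $N\ge1$ and polynomials $P_t$,
$t\ge1$, such that
\[
 |P_t|\le t^{-1}\text{ on }K,\qquad
 |P_t-z|\le t^{-1}\text{ on }D_\varepsilon,\qquad
 |P_t|\le Ct^N\text{ on }D_r .
\]
\end{lemma}

\begin{proof}
The segment $I_r$ joins $0$ to the exterior of $D_r$, so the polynomial hull
$\widehat K$ does not contain $0$. If $\overline D_\varepsilon$ misses
$\widehat K$, then $\widehat K\cup\overline D_\varepsilon$ has connected
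complement. Consider the function equal to $0$ near $\widehat K$ and to $z$ near
$\overline D_\varepsilon$. By the Bernstein--Walsh theorem
\cite[Theorem 6.3.1]{Ra}, it is approximated on this union by polynomials of
degree at most $d$ with error $O(e^{-c_0d})$, for some $c_0>0$. By Cauchy's
estimates these polynomials are $O((2r/\varepsilon)^d)$ on $D_r$. Take $d$ to be
a large multiple of $1+\log t$.
\end{proof}

\begin{lemma}\label{conf}
The restriction of $\Psi$ to $U_2$ extends holomorphically to a neighborhood of
$0$.
\end{lemma}

\begin{proof}
Take $r,\rho,\Sigma,K$ as in Lemma \ref{far}, with
$\Psi(\overline{D'_\rho})\subset D_r$. Let $f$ be a polynomial with $|f|\le1$ on
$K$. Let $H_f$ be the Poisson integral in $D'_\rho$ of the function equal to
$\re f\circ\Psi$ on $\p D'_\rho\cap U_2$ and to $0$ on $\Sigma$.

By Lemma \ref{sim}(b) there is a solution $W$ in $D_r$ with
$\frac12\le|e^{-f}W|\le\frac32$. On $U_2\cap\overline{D'_\rho}$ the quantities
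$|TW|$ and $|W\circ\Psi|$ are comparable, by Lemma \ref{vekua}. On $\Sigma$ we
have $|TW|\le C$, by Lemma \ref{far}. Lemma \ref{conseq}(b) gives
$\log|TW|\le C+H_f$ in $D'_\rho$. Therefore $\re f\circ\Psi\le C+H_f$ in
$U_2\cap D'_\rho$. The same is true for $-f$, so that
\begin{equation}\label{twosided}
 |\re f\circ\Psi-H_f|\le C\quad\text{in }U_2\cap D'_\rho,
\end{equation}
with $C$ independent of $f$.

Apply this to $f=tP_t$, $t=2^l$, and put $h_l=H_f/t$. The harmonic functions
$h_l$ are $O(2^{Nl})$ on $D'_\rho$, and $h_l-\re\Psi=O(2^{-l})$ on $U_2$ near
$0$. On a short inner normal segment of $U_2$ at $0$, the distance from $w$ to
$\p U_2$ is $|w|$. So the gradient estimate for harmonic functions gives
$w(2\p h_l-\Psi')=O(2^{-l})$ on this segment. We apply Lemma \ref{conseq}(c) to
the holomorphic functions $w\,\p(h_{l+1}-h_l)$. It shows that $2w\,\p h_l$
converges uniformly near $0$. The limit is holomorphic, vanishes at $0$, and
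equals $w\Psi'$ on $U_2$. Thus $\Psi'$ extends holomorphically, and so does
$\Psi$.
\end{proof}

The extension has nonzero derivative at $0$, because $\Phi$ is a diffeomorphism
near $p_1$. We now use it as the coordinate $w$ on $M_2$. Then $\cD_1$ and
$\cD_2$ are defined on the same disc. Near the origin we have $U_2=U_1$, and on
this set the media agree and $TW=W$.

\subsection{Locality of the transfer}
Apply Lemma \ref{far} in the new coordinate, with $\rho<r$. Since $\Sigma$
misses $I_r$, we may enlarge $K$ so that $\Sigma\subset K$. Let $f$ be a
polynomial with $|f|\le1$ on $K$, and let $W$ be a solution in $D_r$. On
$\p D_\rho$ we have $|e^{-f}TW|\le C\sup_{D_r}|e^{-f}W|$, by Lemma \ref{far} on
$\Sigma$ and because $TW=W$ elsewhere. Lemma \ref{conseq}(b), applied to
$e^{-f}TW$, gives
\begin{equation}\label{weighted}
 \sup_{D_\rho}|e^{-f}TW|\le C\sup_{D_r}|e^{-f}W|,
\end{equation}
again with $C$ independent of $f$.

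\begin{lemma}\label{finite}
There are an integer $J$ and a disc $D$ about $0$ with the following property.
If $w\in D$, and a solution $W$ in $D_r$ vanishes at $w$ together with its
derivatives of order at most $J$, then $TW(w)=0$.
\end{lemma}

\begin{proof}
Take $\varepsilon<\rho$, $N$ and $P_t$ from Lemma \ref{poly}. By Lemma
\ref{transfer} there is a disc $D\subset D_{\varepsilon/2}$ about $0$ on which
$|TW|\le C\sup_{D_{\varepsilon/2}}|W|$. Fix $w\in D$ and a real component of
$TW(w)$. By the Hahn--Banach theorem it equals $\Lambda(W)$, where $\Lambda$ is
a vector measure on $\overline D_{\varepsilon/2}$.

\emph{Step 1. Comparison of weights.} Let $\cG_f$ be the operators of Lemma
\ref{sim}(c) for $\cD_1$ on $D_r$, and let
$\varphi\in C_c^\infty(D_\varepsilon;\C^2)$. Let $f,\tilde f$ be polynomials
bounded by $1$ on $K$, with $|f-\tilde f|\le1$ on $D_r$. Then
$(\cG_f-\cG_{\tilde f})\varphi$ is a solution in $D_r$, so \eqref{weighted}
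gives
\begin{equation}\label{step}
 |\Lambda(\cG_f\varphi)-\Lambda(\cG_{\tilde f}\varphi)|
 \le C\sup_z|e^{f(w)-f(z)}\varphi(z)| .
\end{equation}
For $\tau\in\C$, $|\tau|\ge1$, put $f_\tau=\tau P_{|\tau|}$ and
$\Lambda_\tau(\varphi)=\Lambda(\cG_{f_\tau}\varphi)$. We have $|f_\tau|\le1$ on
$K$, $|f_\tau-\tau z|\le1$ on $D_\varepsilon$, and $|f_\tau|\le C|\tau|^{N+1}$
on $D_r$. By Lemma \ref{sim}(c),
\begin{equation}\label{Ltau}
 \Lambda_\tau(\cD_1\varphi)=\Lambda(\varphi),\qquad
 |\Lambda_\tau(\varphi)|\le
 Ce^{\varepsilon|\tau|/2}\sup_z|e^{-\tau z}\varphi(z)| .
\end{equation}
Divide the line segment from $f_\tau$ to $f_{\tau'}$ into
$O((|\tau|+|\tau'|)^{N+1})$ steps, each of size at most $1$ on $D_r$. All
intermediate polynomials are bounded by $1$ on $K$. Summing \eqref{step} and
using the convexity of the exponential, we find
\begin{equation}\label{compare}
 |\Lambda_\tau(\varphi)-\Lambda_{\tau'}(\varphi)|\le C(|\tau|+|\tau'|)^{N+1}
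 \sup_z\big(|e^{\tau(w-z)}|+|e^{\tau'(w-z)}|\big)|\varphi(z)| .
\end{equation}

\emph{Step 2. Passage to the limit.} Let $|\alpha|=1$, and let $\varphi$ be
supported in $\{\re\alpha(z-w)\ge d\}$, where $0<d<1$. By \eqref{Ltau} and
\eqref{compare}, $\Lambda_{2^l\alpha}(\varphi)$ converges as $l\to\infty$, and
its limit is bounded by
\[
 C\Big(1+\sum_{l\ge0}2^{(N+1)l}e^{-2^ld}\Big)\sup|\varphi|
 \le Cd^{-N-1}\sup|\varphi| .
\]
By \eqref{compare} again, the limits for two values of $\alpha$ agree on the
intersection of the corresponding open half-planes. They therefore define a
distribution $\Lambda_\infty$ on $D_\varepsilon\setminus\{w\}$. An angular
partition of unity about $w$ gives
\begin{equation}\label{Linf}
 \Lambda_\infty(\cD_1\varphi)=\Lambda(\varphi),\qquad
 |\Lambda_\infty(\varphi)|\le Cd^{-N-1}\sup|\varphi|
\end{equation}
whenever $\varphi$ vanishes for $|z-w|<d$. Moreover, $\Lambda_\infty$ vanishes
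near every $z_0$ with $|z_0|>\varepsilon/2$. This follows from the bound in
\eqref{Ltau}, on taking $\alpha=\bar z_0/|z_0|$.

\emph{Step 3. Conclusion.} Let $W$ be a solution with $W=O(|z-w|^{N+3})$. Take a
real $\chi\in C_c^\infty(D_\varepsilon)$ equal to $1$ near
$\overline D_{\varepsilon/2}$. Take a smooth $0\le\chi_d\le1$ equal to $0$ for
$|z-w|\le d$ and to $1$ for $|z-w|\ge2d$, with $|\nabla\chi_d|\le C/d$. For small
$d$, \eqref{Linf} gives
\[
 \Lambda(\chi\chi_dW)=\Lambda_\infty(W\db\chi_d)+\Lambda_\infty(W\db\chi)
 =O(d)+0 .
\]
The left side tends to $\Lambda(W)$ as $d\to0$, since $W(w)=0$. So $J=N+2$ has
the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
\emph{Step 1. The transfer is multiplication by a matrix.} For a solution $W$,
the equation expresses every derivative of order $l$ that contains a $\db$ in
terms of $W,\p W,\dots,\p^{l-1}W$ and their conjugates. On the other hand,
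finitely many of the values $\p^lW(w)$ can be prescribed at will. Indeed, Lemma
\ref{sim}(b) with $P=(z-w)^l$ gives a solution whose derivatives of order less
than $l$ vanish at $w$, and for which $\p^lW(w)=l!\,Z(w)$ is arbitrary. Lemma
\ref{finite} therefore shows that
\[
 TW=\sum_{l=0}^J\big(S_l\,\p^lW+\tilde S_l\,\overline{\p^lW}\big)
 \quad\text{in }D,
\]
with uniquely determined complex matrices $S_l,\tilde S_l$. They are smooth, as
one sees by applying $T$ to finitely many solutions whose jets form a basis near
a given point. On $D\cap U_1$ we have $S_0=I$, and all other coefficients vanish
there.

Insert this expression into $\cD_2TW=0$. The coefficient of
$\overline{\p^{J+1}W}$ gives $\tilde S_J=0$. The coefficient of $\p^JW$ then
gives $\db S_J=A_2S_J-S_JA_1$. If $J\ge1$, Lemma \ref{conseq}(a) implies that
$S_J=0$ in $D$, and we may lower $J$. Hence $TW=SW$, where
\begin{equation}\label{S}
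 \db S=A_2S-SA_1,\qquad B_2\overline S=SB_1,\qquad S=I\text{ on }D\cap U_1 .
\end{equation}

\emph{Step 2. The matrix is the identity.} We have one such matrix for each of
the two frequencies. They are defined on a common disc $D$ and in the same
coordinate, since the holomorphic extension of $\Psi$ is unique. Let $X$ be the
pair of matrices $S-I$, and put $\beta=\delta\log b$. By \eqref{S},
$\delta B=O(|X|)$ at both frequencies. In view of \eqref{AB}, each of
\[
 \delta(sn),\qquad \delta(b-s),\qquad \delta(Q+s|n|^2),\qquad \delta q
\]
is $O(|X|)$. Put $Y=|X|+|\beta|$. Then $\delta b=O(Y)$, so $\delta s=O(Y)$. By
\eqref{product}, $\delta(sn^2)$ and $\delta(s|n|^2)$ are also $O(Y)$. Thus
$\delta A=O(Y)$ and $\delta Q=O(Y)$. Using \eqref{S} and
$\p\db\beta=\delta(bQ)$, we conclude that
\[
 |\db X|+|\db\p\beta|\le C(|X|+|\beta|).
\]
Since $\beta$ is real, $|\db\beta|=|\p\beta|$. So $F=(X,\beta,\p\beta)$
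satisfies $|\db F|\le C|F|$. It vanishes on $D\cap U_1$, hence on $D$. Therefore
$b$, $s$, $sn$ and $q$ coincide on $D$. They determine $\hg$, $k$, $k\eta$ and
$q$, so the media agree on $D$.
\end{proof}

\section{Determining the surface from the elastic Dirichlet-to-Neumann map}

Let $M_j$, $G_j$, $\Omega_0$ and $\Gamma_0$ be as in Proposition \ref{cap}, and
fix a disc $O_0\Subset\Omega_0$. For a tangent vector $\xi$ at an interior point
$x$ of $M_j$, define $e_j(\xi)\in L^2(M_j)$ by
\[
 \langle e_j(\xi),\varphi\rangle=\hg_j\big(\xi,G_j\varphi(x)\big),
 \qquad\varphi\in L^2(M_j).
\]
Then $L_je_j(\xi)$ is the point force $\xi$ at $x$. By unique continuation, the
restriction of $e_j(\xi)$ to $O_0$ is nonzero for $\xi\ne0$, and it then
determines both $x$ and $\xi$.

We call an isomorphism $\Phi$ from an open subset of $M_1^\circ$ into
$M_2^\circ$ \emph{admissible} if, at both frequencies,
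\begin{equation}\label{adm}
 d\Phi\big(G_1\varphi(x)\big)=G_2\varphi(\Phi(x))
\end{equation}
for all $x$ in its domain and all $\varphi\in C_c^\infty(O_0)$. Equivalently,
$e_1(\xi)=e_2(d\Phi\,\xi)$ on $O_0$. Hence admissible maps are injective, and any
two of them agree where both are defined. The identity of $\Omega_0$ is
admissible.

\begin{lemma}\label{global}
There is an admissible isomorphism of $M_1^\circ$ onto $M_2^\circ$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the union of all admissible maps, and let $U$ be the component of
its domain which contains $\Omega_0$. For $\xi$ based at $x\in U$, the field
$e_1(\xi)-\Phi^*e_2(d\Phi\,\xi)$ is a solution in $U\setminus\{x\}$ which
vanishes on $O_0$. So it vanishes identically. Pairing it with a source shows
that \eqref{GG} holds with $U$ and $\Phi(U)$ in place of $U_1$ and $U_2$.

Suppose that $U\ne M_1^\circ$. Then $U$ contains a small open geodesic ball of
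$\hg_1$ with a point $p_1\in M_1^\circ\setminus U$ on its boundary. Let $x(t)$
be the point at distance $t$ from $p_1$ on the radius ending at $p_1$. The curve
$\Phi(x(t))$ has unit speed, so it has a limit $p_2\in M_2$ as $t\to0$. If
$p_2\in\p M_2$, then \eqref{adm} gives $G_1\varphi(p_1)=0$ for all
$\varphi\in C_c^\infty(O_0)$, which is impossible. So $p_2$ is an interior
point. Also $p_2\notin\Omega_0$, since otherwise injectivity would give
$x(t)=\Phi(x(t))$ for small $t$, and then $p_1\in\Omega_0$.

For small $t$, the isometry $\Phi$ is given on the ball $B(x(t),t)\subset U$ by
$\exp_{\Phi(x(t))}\circ\,d\Phi\circ\exp_{x(t)}^{-1}$. This formula defines a
diffeomorphism on $B(x(t),2t)$. Apply Proposition \ref{local} to a coordinate
disc $U_1\subset B(x(t),t)$ with $p_1\in\p U_1$. We get an isomorphism on a disc
$D$ about $p_1$. After shrinking $D$, both $D$ and its image miss $O_0$. Then
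\eqref{adm} extends from $D\cap U_1$ to $D$ by unique continuation. Thus the new
map is admissible and $p_1\in U$, a contradiction.

Hence $U=M_1^\circ$. By symmetry there is also an admissible map defined on all
of $M_2^\circ$. Its inverse is admissible and so agrees with $\Phi$. Therefore
$\Phi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{freq}\textup{(a)}]
The isometry $\Phi$ of Lemma \ref{global} extends to the metric completions
$M_1,M_2$. It preserves the distance $t$ to the boundary and its gradient lines.
In boundary normal coordinates it therefore has the form
$(x,t)\mapsto(\psi(x),t)$. Here $\psi$ is a diffeomorphism, since $\Phi$ is one
for $t>0$. So $\Phi:M_1\to M_2$ is a diffeomorphism. It is the identity on the
cap. Hence it maps $\Omega_1$ onto $\Omega_2$, with $\Phi=\id$ and $d\Phi=\id$
along $\Gamma_0$.

Let $f\in C_c^\infty(\Gamma;T\Omega_1)$, and let $u_j$ be the solution in
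$\Omega_j$ with boundary value $f$. The solution $u_1-\Phi^*u_2$ vanishes on
$\Gamma_0$. By \eqref{green}, its extension by zero to the cap is a weak
solution across $\Gamma_0$. Therefore $u_1=\Phi^*u_2$ on $\Omega_1$, and
$d\Phi(f(x))=f(\Phi(x))$ for all $x\in\Gamma$. Taking $f$ with small support
near $x$ shows that $\Phi(x)=x$ and $d\Phi_x=\id$.

Put $h=\mu_1/\Phi^*\mu_2$, so that $h|_\Gamma=1$. Since $\Phi$ preserves $\hg$,
$k$, $k\eta$ and $q$, we have
\[
 \Phi^*g_2=hg_1,\qquad \Phi^*\lambda_2=\lambda_1/h,\qquad k_1\,dh=0,\qquad
 \Phi^*\varrho_2=\varrho_1/h^2 .
\]
Undoing the rescaling of Proposition \ref{jets} gives the stated relations.

Conversely, suppose that these relations hold. By the same rescaling we may take
$c=1$. Then $\Phi$ is an isomorphism of media, so it preserves solutions and
energies. Since $h=1$ on $\Gamma$, formula \eqref{green} gives
$\Xi_1^\omega=\Xi_2^\omega$.
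\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As $\mu_1$ and $\mu_2$ are the same constant, \eqref{gauge} gives $h=c$. Since
$h|_\Gamma=1$, we have $h=c=1$. For the last assertion, apply the theorem to any
arc. In the second paragraph of the preceding proof we may then take any
$f\in C^\infty(\p\Omega;T\Omega)$, which shows that $\Phi$ fixes every boundary
point.
\end{proof}

\section{Non-uniqueness at one nonzero frequency}

\begin{proof}[Proof of Theorem \ref{freq}\textup{(b)}]
Let $\Omega=\{|z|\le1/2\}$, $b_0=4(1-|z|^2)^{-2}$ and $s_0=b_0/3$. For a real
function $f\in C_c^\infty(\Omega^\circ)$ which is small in $C^4$, put
\[
 b_f=b_0+\p\db f,\qquad s_f=s_0+\p\db f,\qquad Q_f=b_f^{-1}\p\db\log b_f .
\]
Define an elastic body by
\[
 g_f=b_f|dz|^2,\qquad \mu_f=1,\qquad \lambda_f=\frac{2s_f}{b_f-2s_f}-1,\qquad
 \varrho_f=\frac{4Q_f}{\omega^2}.
\]
Its Gauss curvature is $-2Q_f$. For $f=0$ it is a hyperbolic disc with
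$\lambda_0=1$ and $\varrho_0=2/\omega^2$. So $\lambda_f$ and $\varrho_f$ are
positive for small $f$. Here $n=0$ and $b_f-s_f=b_0-s_0$, and the system
\eqref{system} becomes
\begin{equation}\label{example}
 \db v=(b_0-s_0)\bar\theta-s_f\theta,\qquad \db\theta=0 .
\end{equation}
If $v=0$ on $\p\Omega$, then
\[
 0=\re\int_\Omega\theta\,\db v\,dx\,dy
 =\int_\Omega\big(b_f|\theta|^2-2s_f(\re\theta)^2\big)\,dx\,dy .
\]
Since $0<2s_f<b_f$, this forces $\theta=0$, and then $v=0$. Hence the Dirichlet
problem is uniquely solvable, and $\Xi^\omega$ is defined.

If $(v,\theta)$ solves \eqref{example} for the hyperbolic disc, then
$(v-\theta\,\p f,\theta)$ solves it for the body indexed by $f$. Near the
boundary neither the solution nor the coefficients have changed. So all these
bodies have the same map $\Xi^\omega$.

Suppose finally that $g_f$ has constant curvature. The constant is $-1$, its
value near the boundary. Then $\beta=\log(b_f/b_0)$ has compact support and
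satisfies $\p\db\beta=\frac12b_0(e^\beta-1)$. The maximum principle gives
$\beta=0$. Thus $f$ is harmonic with compact support, and $f=0$. Every small
$f\ne0$ therefore gives the required pair.
\end{proof}

\end{document}
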